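\documentclass[twocolumn,aps,prd]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Exact Hubble expansion in the conformal Higgs model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conformal Higgs model (CHM) has been fitted to Hubble expansion for redshifts $z\leq1$, with time derivatives of the scalar field neglected. The homogeneous field equations are solved here with those derivatives retained. For flat space, baryonic dust, and a Higgs potential that includes its constant term, only one solution expands from infinite to zero density. Its Hubble function is exactly that of flat $\Lambda$CDM, with one shape parameter and no dark matter. A second conformal scalar restores exact Weyl symmetry, and elementary solutions then also have an early era with $H\propto(1+z)^2$. For all $z\geq0$ they lie between $\sqrt3/2$ and $1$ times the standard Hubble function, radiation term included. They agree with DESI distances out to $z=2.33$, which exclude the conformal expansion laws of Nesbet and Mannheim. Only the homogeneous background is treated.
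\end{abstract}
\maketitle

\section{Introduction}
\par The $\Lambda$CDM description of cosmic expansion needs about six times more matter than is found in baryons. Conformal theory seeks to remove this need by replacing the Einstein-Hilbert action with one that has local Weyl symmetry \cite{MAN06}. In a uniform, isotropic cosmos the Weyl tensor vanishes, so expansion is governed by conformally coupled scalar fields.

\par Two expansion laws have been proposed on this basis. Mannheim \cite{MAN03}, using a constant scalar field and negative spatial curvature, obtains
\begin{equation}\label{Mann}
H^2/H_0^2=-q_0+(1+q_0)(1+z)^2,
\end{equation}
with $-1\leq q_0\leq0$. Nesbet's conformal Higgs model (CHM) \cite{NES08,NES21} gives, in flat space,
\begin{equation}\label{Nes}
H^2/H_0^2=1+2\alpha\ln(1+z).
\end{equation}
Both fit supernova distances for $z\leq1$, with $q_0=-0.37$ and $\alpha=0.732$ respectively. Neither then decelerates at any $z\geq0$. The slow early expansion of conformal cosmology also underproduces deuterium \cite{KAK93}. A later review of the CHM \cite{NES23} attributes the restriction $z\leq1$ to neglected time derivatives of the Higgs field.

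\par This paper removes that restriction. Section III solves the CHM exactly and shows that its only solution covering all densities has the $\Lambda$CDM Hubble function. Sections IV and V give a Weyl-invariant extension whose solutions pass through radiation-like, matter-like and de Sitter eras. Section VI bounds their departure from standard expansion at every redshift. The agreement with observed distances equals that of $\Lambda$CDM and does not exceed it. The advance is that conformal theory attains it.

\par Several ingredients are known. A conformal scalar with a mass term is tied algebraically to the trace of the matter tensor \cite{DES70}, as in Palatini $f(R)$ gravity \cite{OLM11}. Weyl-invariant cosmology with two scalars of opposite kinetic sign has been reduced to particle motion in a plane \cite{BST14}. General multiscalar actions are considered in \cite{AGH15}, and a complex scalar whose modulus sets particle masses in \cite{SHI19}. Dust-like terms without dark particles arise by other means in mimetic gravity \cite{CHM13} and in conformal models of particle creation \cite{BEI24}. The solutions below, their uniqueness, and the uniform bound appear to be new.

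\section{Variational field equations}
\par Units are $\hbar=c=1$ and the signature is $(+,-,-,-)$. The action contains the squared Weyl tensor, matter with constant particle masses, and a real scalar amplitude $\phi$ with
\begin{align}
{\cal L}&=\partial_\mu\phi\,\partial^\mu\phi-\tfrac16R(\phi^2+\sigma)-V(\phi),\label{Lag}\\
V&=V_0-w^2\phi^2-\nu\phi^3+\lambda\phi^4.\nonumber
\end{align}
The CHM is the case $\sigma=\nu=0$. Constant $V_0$ is omitted in \cite{NES08}. It is kept here because it contributes when the metric is varied.

\par Space is taken to be flat, with $ds^2=a^2(N^2d\eta^2-d{\bf x}^2)$ and $1+z=1/a$. Primes denote $d/d\eta$, dots denote derivatives in proper time, and $H=\dot a/a$. The Ricci scalar is $R=6(a'/N)'/(Na^3)$. Baryons and radiation have densities $\rho_b=m/a^3$ and $\rho_r=r/a^4$.

\par The Weyl term is quadratic in a tensor that vanishes, so it does not contribute. With $\psi=a\phi$, one partial integration gives the Lagrangian per comoving volume
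\begin{align}
L&=(\psi'^2+\sigma a'^2)/N-NU,\nonumber\\
U&=a^4V(\psi/a)+ma+r.
\end{align}
Variation of $N$, $\psi$ and $a$ gives every field equation not already satisfied by symmetry. For $N=1$ these are
\begin{align}
\psi'^2+\sigma a'^2+U&=0,\label{con}\\
2\psi''+\partial_\psi U&=0,\label{eqpsi}\\
2\sigma a''+\partial_aU&=0.\label{eqa}
\end{align}
The derivative of Eq.~(\ref{con}) is $\psi'$ times Eq.~(\ref{eqpsi}) plus $a'$ times Eq.~(\ref{eqa}). Given the constraint, either equation therefore implies the other wherever the relevant velocity is nonzero.

\section{The conformal Higgs model}
\par Let $\sigma=\nu=0$ and $m>0$, and omit radiation for the moment. The result is as follows. \emph{A solution with $\dot a>0$ on which $a$ ranges over $(0,\infty)$ exists if and only if}
\begin{equation}\label{cond}
w^2>0,\qquad\lambda<0,\qquad V_0=-\frac{w^4}{12\lambda}.
\end{equation}
\emph{It is unique up to the origin of time and the sign of $\phi$, and satisfies}
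\begin{equation}\label{LCDM}
H^2=-4\lambda\phi^2=\frac23w^2-\frac{2\lambda}{w^2}\rho_b .
\end{equation}

\par To prove this, note that Eq.~(\ref{eqa}) is algebraic:
\begin{equation}\label{trace}
2w^2\phi^2=\rho_b+4V_0 .
\end{equation}
Since $\rho_b$ takes every positive value, $w^2>0$ and $V_0\geq0$. Differentiating with $\dot\rho_b=-3H\rho_b$ gives
\begin{equation}
2w^2\phi(\dot\phi+H\phi)=H(6V_0-w^2\phi^2).
\end{equation}
Since $\psi'=a^2(\dot\phi+H\phi)$, constraint (\ref{con}) becomes
\begin{align}
H^2(w^2\phi^2-6V_0)^2&=4w^4\phi^2(P-\rho_r),\label{Fried}\\
P&=3V_0-w^2\phi^2-\lambda\phi^4,\nonumber
\end{align}
where $\rho_r$ is displayed for later use.

\par If $V_0=0$, then $P<0$ at low density, which is impossible. Hence $V_0>0$. The solution must then pass through $\rho_b=8V_0$, where $w^2\phi^2=6V_0$ and the left side of Eq.~(\ref{Fried}) vanishes. There $P=-3V_0(1+12\lambda V_0/w^4)$, and $P=0$ gives Eq.~(\ref{cond}). With this value of $V_0$,
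\begin{equation}
P=-\lambda(w^2\phi^2-6V_0)^2/w^4 .
\end{equation}
The squared factor cancels in Eq.~(\ref{Fried}), leaving Eq.~(\ref{LCDM}).

\par Conversely, given Eq.~(\ref{cond}), Eqs.~(\ref{LCDM}) and (\ref{trace}) define smooth functions $a(t)$ and $\phi(t)$ that satisfy Eqs.~(\ref{con}) and (\ref{eqa}). Equation (\ref{eqpsi}) follows where $\psi'\neq0$. It holds by continuity at the single remaining instant, $\rho_b=8V_0$. This completes the proof.

\par Equation (\ref{LCDM}) can be written
\begin{equation}\label{dust}
H^2=H_0^2\left[1-\Omega_M+\Omega_M(1+z)^3\right],
\end{equation}
with $1-\Omega_M=2w^2/3H_0^2$. Weight $\Omega_M$ is due to baryons alone, through a coupling $-2\lambda/w^2$ that is positive although the $R\phi^2$ term has the repulsive sign. The signs of $w^2$ and $\lambda$, inferred from data in \cite{NES21}, are here consequences of regular expansion.

\par The condition on $V_0$ is one relation among the couplings. If only the trace-free gravitational equations are imposed, the Bianchi identity restores the full equations with $V_0$ as a constant of integration \cite{EEM11}. In that formulation Eq.~(\ref{cond}) selects a solution, and no coupling is tuned.

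\par Radiation can be included exactly, because it does not enter Eq.~(\ref{trace}). Put $\rho_b=8V_0y^3$ and $\rho_r=8V_0\xi y^4$, where $y\propto1+z$. Regularity at $y=1$ now requires $-36\lambda V_0=(3+8\xi)w^4$. Then
\begin{equation}
\frac{P-\rho_r}{V_0}=\tfrac43(y^3-1)^2+\tfrac89\xi\left[(1+2y^3)^2-9y^4\right].
\end{equation}
The last bracket equals $(y^3-1)^2+3y^3(y-1)^2(y+2)$. Equation (\ref{Fried}) therefore gives
\begin{align}
H^2&=\tfrac23w^2(1+2y^3)\left[1+\tfrac23\xi f(y)\right],\\
f&=1+\frac{3y^3(y+2)}{(1+y+y^2)^2},\qquad1\leq f<4.\nonumber
\end{align}
Conventional densities give $\xi\simeq3\times10^{-3}$, so the correction to $H^2$ is below one percent at every redshift. It follows that the CHM has no radiation era.

\section{Weyl-invariant extension}
\par Constants $w^2$, $V_0$ and fixed particle masses break Weyl symmetry. The symmetry is restored by a second real scalar $S$ of weight $-1$, to which all particle masses are proportional:
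\begin{align}
{\cal L}={}&\partial_\mu\phi\,\partial^\mu\phi+\partial_\mu S\,\partial^\mu S-\tfrac16R(\phi^2+S^2)\nonumber\\
&-(S/S_0)^4\,V(S_0\phi/S).\label{two}
\end{align}
The potential is a homogeneous quartic with dimensionless couplings. In gauge $S=S_0$ this is Eq.~(\ref{Lag}) with $\sigma=S_0^2$, and the equation for $S$ follows from the others by Weyl invariance.

\par The scale factor of a Weyl-invariant theory can be changed at will by a gauge transformation \cite{AGH15}. The combination $aS/S_0$ cannot. It measures expansion in Compton wavelengths, determines the observed redshift, and equals $a$ in the gauge used here.

\par Choose constants $H_*>0$, $\phi_*>0$, $0\leq s\leq1$ and $\epsilon\geq0$, and set
\begin{align}
\sigma&=s\phi_*^2,\qquad w^2=2(1+\epsilon^2s^2)H_*^2,\nonumber\\
\nu&=\tfrac43\epsilon(1-s)H_*^2/\phi_*,\nonumber\\
\lambda&=-(1+\epsilon^2s)H_*^2/\phi_*^2,\label{coup}\\
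V_0&=-\left[\tfrac13(4s-1)+\epsilon^2s^3\right]H_*^2\phi_*^2.\nonumber
\end{align}
With $u=\phi/\phi_*$, define
\begin{align}
Y(u)&=3u^2-1+\epsilon(u^3-3su),\nonumber\\
F(u)&=\tfrac13\,dY/du=2u+\epsilon(u^2-s).
\end{align}
\emph{For $r=0$, all field equations are solved exactly by}
\begin{align}
H&=H_*F(u),\qquad Y(u)=Y_0(1+z)^3,\nonumber\\
\rho_b&=\tfrac43(1-s)H_*^2\phi_*^2\,Y(u).\label{sol}
\end{align}
Here $Y_0=Y(u_0)>0$, and $u_0>0$ is the present value of $u$. Since $Y$ is convex for $u\geq0$ and $Y(0)=-1$, it has one positive root $u_\infty$. The range $u>u_\infty$ has $H>0$ and covers all $z>-1$. The case $s=\epsilon=0$ is Eq.~(\ref{LCDM}).

\par For the proof, put $b=au$, and let primes now denote derivatives with respect to $H_*\eta$. Equations (\ref{con}) and (\ref{eqpsi}) become
\begin{equation}\label{red}
b'^2+sa'^2=W-\hat ma,\qquad2b''=\partial_bW,
\end{equation}
where $\hat m=m/(H_*\phi_*)^2$ and
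\begin{align}
W={}&(1+\epsilon^2s)b^4+\tfrac43\epsilon(1-s)ab^3+2(1+\epsilon^2s^2)a^2b^2\nonumber\\
&+\left[\tfrac13(4s-1)+\epsilon^2s^3\right]a^4.
\end{align}
Let $C=a^3Y=3ab^2-a^3+\epsilon(b^3-3sa^2b)$, and consider the flow
\begin{align}
a'&=\tfrac13\partial_bC=2ab+\epsilon(b^2-sa^2),\nonumber\\
b'&=-\tfrac13\partial_aC=a^2-b^2+2\epsilon sab.\label{flow}
\end{align}
It conserves $C$, and $a'=a^2F$. These are the first two relations in Eq.~(\ref{sol}), with $C=Y_0$.

\par Differentiating the second flow equation gives
\begin{align}
\tfrac12b''&=(a+\epsilon sb)a'+(\epsilon sa-b)b'\nonumber\\
&=(1+\epsilon^2s)b^3+\epsilon(1-s)ab^2+(1+\epsilon^2s^2)a^2b,
\end{align}
which is $\frac14\partial_bW$. Squaring the flow equations gives
\begin{align}
b'^2+sa'^2={}&(1+\epsilon^2s)b^4+(4s-2+2\epsilon^2s^2)a^2b^2\nonumber\\
&+4\epsilon s(1-s)a^3b+(1+\epsilon^2s^3)a^4\nonumber\\
={}&W-\tfrac43(1-s)aC.
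\end{align}
Both of Eqs.~(\ref{red}) therefore hold when $\hat m=\frac43(1-s)C$, which is the stated baryon density. Equation (\ref{eqa}) follows because $a'>0$.

\section{Complex conformal field}
\par For $0<s<1$, Eq.~(\ref{sol}) is a particular solution for related couplings. At $s=1$ no such restriction remains. Then $\phi_*=S_0$, and Eq.~(\ref{two}) describes one complex field $\Phi=S+i\phi$:
\begin{equation}\label{cplx}
{\cal L}=\partial_\mu\Phi^*\partial^\mu\Phi-\tfrac16R|\Phi|^2-\lambda|\Phi|^4,\qquad\lambda<0.
\end{equation}
This is the conformal Higgs Lagrangian with no mass term and a single coupling. Particle masses are proportional to ${\rm Re}\,\Phi$. Parameter $w^2=-2\lambda S_0^2$ is generated by the quartic term.

\par Without matter, Eq.~(\ref{flow}) is now the \emph{general} flat solution. To see this, put $Z=a+ib$ and $\kappa^2=1+\epsilon^2$. The field equations are
\begin{equation}
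Z''=2\kappa^2|Z|^2Z,\qquad|Z'|=\kappa|Z|^2 .
\end{equation}
The constraint implies $Z'=\kappa e^{i\gamma}Z^{*2}$ for some real $\gamma(\eta)$. Differentiation gives $Z''=i\gamma'Z'+2\kappa^2|Z|^2Z$, so $\gamma$ is constant.

\par Equation (\ref{flow}) at $s=1$ reads $Z'=(i-\epsilon)Z^{*2}$. As $\epsilon$ runs over the real line, with $\kappa^2H_*^2=-\lambda S_0^2$ fixed, this covers every nonreal $e^{i\gamma}$ up to $\phi\to-\phi$. Thus $\epsilon$ and $u_0$ are constants of integration. Solutions with $\epsilon>0$ and $u_0>u_\infty$ form an open set.

\par Baryons and radiation perturb these solutions only slightly when $S_0$ is large. Fix $H_*$, $u_0$, $\epsilon>0$ and the present densities. Matter then enters only through $\hat m$ and $\hat r=r/(H_*S_0)^2$, both of order $S_0^{-2}$. Start at $a=1$ with the same $b$ and the same direction of $Z'$, its modulus being set by Eq.~(\ref{con}).

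\par On the unperturbed solution, $\epsilon b^3\to Y_0$ and $a'\to\epsilon b^2>0$ as $a\to0$. Hence $a'$ is continuous and positive on $0\leq a\leq1$, and $a=0$ is reached in finite conformal time with $Z$ finite. The equations of motion are polynomial, so on this compact interval the solution depends smoothly on $\hat m$ and $\hat r$. The relative change of $a'$ at given $a$, and so of $H$, is $O(S_0^{-2})$ uniformly for all $z\geq0$. The constant in this estimate depends on $\epsilon$.

\section{Hubble function at all redshifts}
\par For any $0\leq s\leq1$, define $F_0=F(u_0)$, $H_0=H_*F_0$, and weights
\begin{equation}\label{weights}
\Omega_M=\frac{4Y_0}{3F_0^2},\qquad\Omega_R=\frac{\epsilon^{2/3}Y_0^{4/3}}{F_0^2}.
\end{equation}
The standard flat Hubble function with these matter and radiation weights is
\begin{align}
\bar H^2=H_0^2\big[&1-\Omega_M-\Omega_R\nonumber\\
&+\Omega_M(1+z)^3+\Omega_R(1+z)^4\big].
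\end{align}
\emph{If $Y_0\geq\epsilon u_0^3$, solution (\ref{sol}) satisfies}
\begin{equation}\label{bound}
\tfrac34\bar H^2\leq H^2\leq\bar H^2\qquad\text{for all }z\geq0,
\end{equation}
\emph{and $H/\bar H\to1$ as $z\to\infty$.}

\par For the proof, use $Y$ as the independent variable. Put $v=\epsilon u$ and $\bar v=(\epsilon^2Y)^{1/3}$. From $dY/du=3F$ and $dF/du=2(1+v)$,
\begin{equation}\label{slopes}
\frac{dH^2}{dY}=\tfrac43H_*^2(1+v),\quad\frac{d\bar H^2}{dY}=\tfrac43H_*^2(1+\bar v).
\end{equation}
The function $Y-\epsilon u^3=3u^2-1-3\epsilon su$ is convex, negative at $u=0$, and nonnegative at $u_0$. It stays nonnegative for $u\geq u_0$, so $v\leq\bar v$.

\par In the other direction, $\bar v^3\leq v^2(3+v)$. Also
\begin{equation}
(1+4v)^3-27v^2(3+v)=1+v(12-33v+37v^2)
\end{equation}
is positive, because the quadratic has negative discriminant. Hence $3\bar v\leq1+4v$, and
\begin{equation}
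\tfrac34(1+\bar v)\leq1+v\leq1+\bar v .
\end{equation}
Integrating Eqs.~(\ref{slopes}) from $z=0$, where $H=\bar H$, proves Eq.~(\ref{bound}). For $\epsilon>0$ the limit follows from $v/\bar v\to1$, and for $\epsilon=0$ the two functions coincide.

\par A sharper statement holds at low redshift. Integrating the first of Eqs.~(\ref{slopes}) shows that $H^2$ lies between $1$ and $1+\epsilon u$ times the dust law (\ref{dust}). Expansion is thus radiation-like for $u\gg1/\epsilon$, matter-like for $1\ll u\ll1/\epsilon$, and de Sitter as $u\to u_\infty$.

\section{Comparison with observed expansion}
\par The DESI DR2 baryon acoustic oscillation distances \cite{DESI25}, with ruler $r_d$ left uncalibrated, are well described by Eq.~(\ref{dust}) with
\begin{align}
\Omega_M&=0.2975\pm0.0086,\nonumber\\
H_0r_d&=10154\pm73\ {\rm km/s}.
\end{align}
This value of $\Omega_M$ and the standard $\Omega_R\simeq9\times10^{-5}$ correspond to $u_0\simeq0.689$ and $\epsilon\simeq1.2\times10^{-5}$, which satisfy the hypothesis of Eq.~(\ref{bound}). For $z\leq2.33$ one has $\epsilon u<3\times10^{-5}$. The published fit, and any supernova fit of Eq.~(\ref{dust}), therefore applies to Eqs.~(\ref{LCDM}) and (\ref{sol}).

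\par Table~\ref{Tab1} evaluates $D_H=1/H$ from the closed formulas, using published parameters. No new fit has been made.

\begin{table}[h]
\caption{Radial distance $D_H/r_d$. The two earlier laws are scaled to agree with Eq.~(\ref{dust}) at $z=0.934$.}\label{Tab1}
\begin{tabular}{lcccc}
 &Nesbet&Mannheim&Present&Observed\\
$z$&Eq.~(\ref{Nes})&Eq.~(\ref{Mann})&Eq.~(\ref{dust})&\cite{DESI25}\\ \hline
0.510&19.35&21.47&22.47&$21.863\pm0.425$\\
0.706&18.35&19.44&20.00&$19.455\pm0.330$\\
0.934&17.47&17.47&17.47&$17.641\pm0.193$\\
1.321&16.40&14.87&14.04&$14.176\pm0.221$\\
1.484&16.04&13.98&12.87&$12.817\pm0.516$\\
2.330&14.74&10.64&8.64&$8.632\pm0.101$
\end{tabular}
\end{table}

\par Refitting cannot repair the earlier laws. Treating the two redshift bins as independent, the data give
\begin{equation}
H^2(2.33)/H^2(0.934)=4.18\pm0.13 .
\end{equation}
For any $\alpha$, Eq.~(\ref{Nes}) limits this ratio to $\ln3.33/\ln1.934=1.82$. For any allowed $q_0$, Eq.~(\ref{Mann}) limits it to $(3.33/1.934)^2=2.96$, nine standard deviations too low. The present value is $4.09$.

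\par At higher redshift, Eq.~(\ref{bound}) keeps $H$ within $14\%$ of the standard rate. In the limit it approaches $H_0\Omega_R^{1/2}(1+z)^2$, the standard rate after electron-positron annihilation. This removes the slow expansion responsible for the deuterium deficit found in \cite{KAK93}, although abundances are not calculated here.

\section{Higgs parameter $\lambda$ and limits of the argument}
\par Equations (\ref{sol}) and (\ref{weights}) give $(1-s)\phi_*^2=\rho_b(t_0)/(\Omega_MH_0^2)$. Take $H_0=68$ km/s/Mpc and a baryon density equal to $0.048$ of the conventional critical value. For $s=0$,
\begin{align}
\phi(t_0)&\simeq1.2\times10^{18}\ {\rm GeV},\nonumber\\
\lambda&=-H_0^2/4\phi^2(t_0)\simeq-4\times10^{-121}.
\end{align}
The amplitude is larger for $s>0$. Thus $\phi$ cannot be the 174 GeV electroweak field assumed in \cite{NES21}, and it is an additional field. The smallness of $\lambda$ and $\epsilon$ is not explained. As in the original CHM, the potential is unbounded below.

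\par Equation (\ref{bound}) is not accurate enough for the microwave background. With the parameters above, $H$ is about $9\%$ below $\bar H$ at $z=1090$. No fit to that spectrum and no prediction of $r_d$ is claimed.

\par Stability and structure formation are not established. For $\sigma=\nu=0$ there is a specific warning. In metric $\phi^2g_{\mu\nu}$, dust acts as a fluid with number density $\propto\rho_b/\phi^3$ and chemical potential $\propto1/\phi$. By Eq.~(\ref{trace}), its squared sound speed is $\rho_b/(\rho_b-8V_0)$. This is negative during acceleration, so short-wavelength instability should be expected. For $\sigma>0$, including Eq.~(\ref{cplx}), the algebraic constraint is absent, but perturbations remain to be analysed.

\par The results do not bear on the halo model or the $W_2$ field of \cite{NES21}. Nor do they answer the objections raised against conformal gravity in the solar system and in galaxies \cite{FLA06,HOL21}.

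\begin{thebibliography}{99}
\bibitem{MAN06} P. D. Mannheim, Prog. Part. Nucl. Phys. {\bf 56}, 340 (2006).
\bibitem{MAN03} P. D. Mannheim, Int. J. Mod. Phys. D {\bf 12}, 893 (2003).
\bibitem{NES08} R. K. Nesbet, arXiv:0811.4161.
\bibitem{NES21} R. K. Nesbet, \emph{Implications of the conformal Higgs model}, arXiv:2112.10770.
\bibitem{KAK93} L. Knox and A. Kosowsky, arXiv:astro-ph/9311006; see also D. Elizondo and G. Yepes, Astrophys. J. {\bf 428}, 17 (1994).
\bibitem{NES23} R. K. Nesbet, arXiv:2308.10399, Sec. VII.
\bibitem{DES70} S. Deser, Ann. Phys. (N.Y.) {\bf 59}, 248 (1970).
\bibitem{OLM11} G. J. Olmo, Int. J. Mod. Phys. D {\bf 20}, 413 (2011).
\bibitem{BST14} I. Bars, arXiv:1209.1068; I. Bars, P. Steinhardt and N. Turok, Phys. Rev. D {\bf 89}, 043515 (2014).
\bibitem{AGH15} E. Alvarez, S. Gonz\'alez-Mart\'in and M. Herrero-Valea, arXiv:1501.07819.
\bibitem{SHI19} M. Shimon, arXiv:1902.03103.
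\bibitem{CHM13} A. H. Chamseddine and V. Mukhanov, JHEP {\bf 11} (2013) 135.
\bibitem{BEI24} V. Berezin and I. Ivanova, arXiv:2403.14031.
\bibitem{EEM11} G. F. R. Ellis, H. van Elst, J. Murugan and J.-P. Uzan, Class. Quantum Grav. {\bf 28}, 225007 (2011).
\bibitem{DESI25} DESI Collaboration, M. Abdul Karim \emph{et al.}, arXiv:2503.14738.
\bibitem{FLA06} \'E. \'E. Flanagan, Phys. Rev. D {\bf 74}, 023002 (2006).
\bibitem{HOL21} M. P. Hobson and A. N. Lasenby, Phys. Rev. D {\bf 104}, 064014 (2021).
\end{thebibliography}
\end{document}
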